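# Sharp Hardy–Rellich inequalities in $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassano, Cossetti and Fanelli found the best constant in the weighted $L^2$ Hardy–Rellich inequality for angular perturbations of the Laplacian. We obtain best constants for exponents $p\neq2$, with the full gradient and no symmetry assumption. In particular, $\|\Delta\psi\|_p\ge\frac{d(p-1)}p\||x|^{-1}\nabla\psi\|_p$ holds and is sharp for all $1<p\le2$ when $d\ge6$, and for all $1<p\le11/4$ in high dimensions. For complex-valued functions it fails in every dimension $d\ge2$ when $p\ge3$.

## 1. Setting and results

Let $d\ge2$ and let $S$ be the unit sphere of $\mathbb R^d$ with normalized measure. Let $\Lambda\ge0$ be a self-adjoint operator on $L^2(S)$ with compact resolvent. Write $\Lambda=\mathsf D^*\mathsf D$ and put
$$\mathcal L=-\partial_r^2-\tfrac{d-1}r\partial_r+r^{-2}\Lambda,\qquad \nabla_\Lambda\psi=(\partial_r\psi,\ r^{-1}\mathsf D\psi).$$
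In general we take $\mathsf D=\Lambda^{1/2}$. For the *model operators* we take
$$\mathsf Dv=(\nabla_Sv,\sqrt V\,v),\qquad\text{or, if }d=2,\qquad \mathsf Dv=((\partial_\omega-i\Psi)v,\sqrt V\,v),$$
with constants $V\ge0$ and $\Psi\in\mathbb R$. These give the Laplacian, the operator $-\Delta+V|x|^{-2}$ and the planar Aharonov–Bohm operators. Put $\delta=\operatorname{dist}(\Psi,\mathbb Z)$, with $\delta=0$ if there is no magnetic field.

For $1<p<\infty$ and $\alpha\in\mathbb R$ we study
$$\big\||x|^{-\alpha/p}\mathcal L\psi\big\|\ge C\,\big\||x|^{-1-\alpha/p}\nabla_\Lambda\psi\big\|.$$
Functions are complex-valued unless stated otherwise. There are two best constants.

* For a model operator, $C_p$ is the best constant for the norm of $L^p(\mathbb R^d)$ and $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$.
* For arbitrary $\Lambda$, $M_p$ is the best constant for the norm of $L^p(r^{d-1}dr;L^2(S))$. Here $\psi\in C_c^2((0,\infty);L^2(S))$ takes values in $\operatorname{dom}\Lambda$, and $\mathcal L\psi\in L^2$.

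Throughout,
$$n=d-2,\qquad\gamma=\frac{d-\alpha}p-2,\qquad\beta=n-\gamma,$$
$$c(\lambda)=\frac{|\lambda+\beta\gamma|}{\sqrt{\lambda+\gamma^2}}\quad(\lambda>0),\qquad c(0)=|\beta|.$$

### Previous results

The main theorem of Cassano, Cossetti and Fanelli [CCF], with its optimality statement, is
$$M_2=\min_{\lambda\in\operatorname{spec}\Lambda}c(\lambda).\tag{1.1}$$
For model operators $C_2=M_2$. (When $\gamma=0$, [CCF] includes $c(0)$ in the minimum even if $0$ is not an eigenvalue. Section 6 recovers (1.1) as written.)

For the Laplacian with $\alpha=0$, the value $C_2=d/2$ for $d\ge5$ is due to Tertikas and Zographopoulos [TZ]. Dimensions $3$ and $4$ were settled by Beckner [B] and by Ghoussoub and Moradifam [GM]. Later work treats remainder terms [GPS], the radial derivative [CF] and cones [BC], all for $p=2$.

For $p\ne2$, the best constant for the Laplacian on *radial* functions is $|\beta|$; see [Mu]. Sharp $L^p$ Rellich inequalities, which have no gradient on the right, are in [DH, MSS]. Das [D] recently found ranges of sharp $L^p$ constants in a planar inequality with the full Hessian in place of the Laplacian. To my knowledge, no nonzero value of $C_p$ with $p\neq2$ was known.

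### New results

**Theorem 1.** *The inequality*
$$\int_{\mathbb R^d}|\Delta\psi|^p\,dx\ge\Big(\frac{d(p-1)}p\Big)^p\int_{\mathbb R^d}\frac{|\nabla\psi|^p}{|x|^p}\,dx,\qquad\psi\in C_c^\infty(\mathbb R^d\setminus\{0\}),\tag{1.2}$$
*holds, and its constant is sharp, in each of the following cases.*

1. *$d\ge6$ and $1<p\le2$, or $d=5$ and $1<p\le5/4$.*
2. *$d\ge8$ and $2<p\le11/5$; or $d\ge18$ and $2<p\le5/2$; or $d\ge2100$ and $2<p\le11/4$.*
3. *$d\ge5$ and $|p-2|<\varepsilon_d$, for some $\varepsilon_d>0$.*

*It is false for every $p\ge3$ and $d\ge2$. For each $p\ge5$ and all large $d$, it is false even for real-valued functions.*

**Theorem 2 (explicit weighted ranges).**

*(a) Consider a model operator with $1<p\le2$, and put $\lambda_0=V+\delta^2$. Suppose that $\lambda_0+\beta\gamma>0$ and*
$$\sigma:=\frac{\lambda_0+\beta\gamma}{2(\lambda_0+\gamma^2)}\le1,\qquad \sigma+(1-\sigma)p^2\delta^2\le p-1.$$
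*Then $C_p=c(\lambda_0)$. In particular, for the Laplacian, $C_p=\beta$ whenever $0<\beta\le2(p-1)\gamma$.*

*(b) For the Laplacian with $p=2+k>2$, we have $C_p=|\beta|$ if $0<p\beta\le\gamma$, or if*
$$\Big(1+\frac{k^2}4\Big)\beta^2+\Big[(\gamma-k\beta)^2-\frac2p\gamma^2\Big]_+\le2\beta\gamma+\frac{2n}p.\tag{1.3}$$

The next theorem extends (1.1) to an open interval of exponents, for the whole class of operators in [CCF].

**Theorem 3.** *Fix $\Lambda$ and $\alpha$. Suppose that for $p=2$ the minimum in (1.1) is positive and is attained at a single eigenvalue $\lambda_*$, of any multiplicity. Then for all $p$ in an open interval containing $2$:*

*(a) $M_p=c(\lambda_*)$;*

*(b) $C_p=c(\lambda_*)$, if $\Lambda$ is a model operator and $\lambda_*$ is simple.*

For each $\Lambda$, the hypothesis excludes only countably many $\alpha$; see (6.2).

For example, take the Aharonov–Bohm operator with $V=\alpha=0$ and $0<\delta<1/2$. At $p=2$ we have $c(\lambda)=|\lambda-1|/\sqrt{\lambda+1}$, so the unique minimizer is the simple eigenvalue $(1-\delta)^2$. Hence, for $p$ near $2$,
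$$C_p=\frac{\gamma^2-(1-\delta)^2}{\sqrt{\gamma^2+(1-\delta)^2}},\qquad\gamma=\frac2p-2.$$

**Proposition 4.** *For the Laplacian, $C_p<|\beta|$ whenever $\beta^2>\min(1,p-1)(2\beta\gamma+d-1)$.*

For $1<p\le2$ and $d\ge3$, put $\beta_*=2(p-1)n/(2p-1)$. Theorem 2(a) shows that the radial constant is optimal for $\beta\in[0,\beta_*]$. Proposition 4 shows that it is not optimal at distance $1$ or more from this interval.

## 2. The cylinder and upper bounds

We use the Emden–Fowler substitution $\psi=r^{-\gamma}v(t,\omega)$, $t=\log r$, as in [BC]. Put
$$X=X[v]=(a,b)=(v_t-\gamma v,\ \mathsf Dv),\qquad f=Lv=a_t+\beta a-\Lambda v.$$
The inequality becomes $\|f\|\ge C\|X\|$, with unweighted norms on $\mathbb R\times S$. From now on, $\nabla$ and unmarked integrals refer to this cylinder.

Let $\varphi_0\in\ker\Lambda$ and $\varphi\in\operatorname{dom}\Lambda$, with $\varphi$ smooth in the model case. Then
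$$C_p\le\frac{\|\beta\varphi_0-(\Lambda+\beta\gamma)\varphi\|_{L^p(S)}}{\|(\varphi_0-\gamma\varphi,\ \mathsf D\varphi)\|_{L^p(S)}},\tag{2.1}$$
and the same holds for $M_p$ with $L^2(S)$ norms.

To see this, take a nonzero real $\chi\in C_c^\infty(\mathbb R)$ with integral zero. Let $g_N=-\chi(t/N)/\gamma$ if $\gamma\ne0$, and $g_N=\int_{-\infty}^t\chi(u/N)\,du$ if $\gamma=0$. For $v=g_N\varphi_0+\chi(t/N)\varphi$, the functions $f$ and $X$ equal $\chi(t/N)$ times the two expressions in (2.1), up to $O(1/N)$. Now let $N\to\infty$.

In particular, $M_p\le c(\lambda)$ for every eigenvalue $\lambda$. Also $C_p\le c(\lambda)$ if $\lambda$ has an eigenfunction of constant modulus. For model operators this applies to $\lambda_0$ and to every simple eigenvalue. So only lower bounds remain to be proved in Theorems 2 and 3.

**Proof of Proposition 4.** The hypothesis forces $\beta\neq0$. Let $\lambda=d-1$ and let $Y$ be a real, $L^2$-normalized spherical harmonic of degree one. Take $\varphi_0=1$ and $\varphi=\epsilon Y$. Put $\kappa=p-1$ if $\epsilon$ is real, and $\kappa=1$ if $\epsilon$ is imaginary. Up to $O(|\epsilon|^3)$, the $p$-th powers of the numerator and denominator in (2.1) are
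$$|\beta|^p\Big(1+\frac p2|\epsilon|^2\kappa(\gamma+\lambda/\beta)^2\Big)\qquad\text{and}\qquad1+\frac p2|\epsilon|^2(\kappa\gamma^2+\lambda).$$
Their ratio is below $|\beta|^p$ for small $\epsilon\ne0$ if $\kappa(2\beta\gamma+\lambda)<\beta^2$. ∎

## 3. Proof of Theorem 2(a)

Let $\nabla_\Psi$ be the gradient on the cylinder, with $\partial_\omega$ replaced by $\partial_\omega-i\Psi$ in the magnetic case. Put $\Gamma=|\nabla_\Psi v|^2-|\nabla|v||^2\ge0$, $\mu=\lambda_0+\beta\gamma$ and $\nu=\lambda_0+\gamma^2$. With integrals over $\{v\ne0\}$, set
$$P=\int|v|^p,\qquad I=\int|v|^{p-2}|\nabla|v||^2,\qquad J=\int|v|^{p-2}\Gamma-\delta^2P.$$
Multiply $-f$ by $(|v|^2+\epsilon)^{(p-2)/2}\bar v$, take real parts and integrate by parts. The first-order term is a total derivative. Fatou's lemma as $\epsilon\downarrow0$ gives
$$\|f\|_p\|v\|_p^{p-1}\ge\mu P+(p-1)I+J.\tag{3.1}$$
In particular $I$ and $J$ are finite, and
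$$E:=\int|v|^{p-2}|X|^2=\nu P+I+J.$$

We claim that $J\ge-p^2\delta^2I$, a variant of an inequality in [EHL]. This is clear if $\delta=0$, so let $\delta>0$ and fix $t$.

If $v$ has no zero on the circle, write $v=|v|e^{i\vartheta}$. Then $\Theta=\int_0^{2\pi}(\vartheta'-\Psi)$ satisfies $|\Theta|\ge2\pi\delta$, and
$$u(\omega)=|v|^{p/2}\exp\Big(\frac{i\pi}\Theta\int_0^\omega(\vartheta'-\Psi)\Big)$$
is antiperiodic. If $v$ has a zero, cut the circle there and take $u=|v|^{p/2}$. In both cases,
$$\frac14\int_S|v|^p\le\int_S|u'|^2\le\int_S|v|^{p-2}\Big(\frac{p^2}4|\nabla|v||^2+\frac{\Gamma}{4\delta^2}\Big).$$
Integration in $t$ proves the claim.

The hypothesis on $\sigma$ now gives $(p-1)I+J\ge\sigma(I+J)$. So the right side of (3.1) is at least
$$\frac\mu2\Big(P+\frac E\nu\Big)\ge\frac\mu{\sqrt\nu}\sqrt{PE}.$$
Since $X=0$ almost everywhere on $\{v=0\}$, Hölder's inequality gives $\sqrt{PE}\ge\|X\|_p\|v\|_p^{p-1}$. Hence $\|f\|_p\ge c(\lambda_0)\|X\|_p$. ∎

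## 4. Proof of Theorem 2(b)

We combine a Pohozaev-type identity with Bochner's formula, both weighted by $|X|^k$. Here $b=\nabla_Sv$, and
$$\nabla_Sa=b_t-\gamma b,\qquad f=D+\beta a,\qquad D:=\operatorname{div}X.$$
Write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, taken componentwise when a scalar is paired with a vector. Where $\rho=|X|$ is positive, put
$$\eta=\nabla\rho=(\eta_0,\eta'),\qquad y=|b|^2/\rho,\qquad z=\langle a,b\rangle/\rho,\qquad Y=y\eta_0-z\cdot\eta'.$$
Then $y^2+|z|^2\le|b|^2$, so $|Y|\le|b||\eta|$.

We write $F\equiv G$ if $\int\rho^kF=\int\rho^kG$, and $F\succeq G$ if $\int\rho^kF\ge\int\rho^kG$. The integrations by parts below are justified because $\rho^kX$ is $C^1$, with derivative zero on $\{\rho=0\}$.

Integrating $\partial_t\rho^p$ and $\partial_t(\rho^k|b|^2)$ gives
$$\rho\eta_0\equiv0,\qquad2\langle b,b_t\rangle+ky\eta_0\equiv0.\tag{4.1}$$
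Integrating $\operatorname{div}(\rho^k\langle a,X\rangle)$ then gives $\langle a,D\rangle\equiv\gamma|b|^2+kY$. Therefore
$$Q:=|f|^2-\beta^2\rho^2\equiv|D|^2+2\beta(\gamma|b|^2+kY)-\beta^2|b|^2.\tag{4.2}$$
It suffices to show $Q\succeq0$, because then $\beta^2\|X\|_p^p\le\|X\|_p^k\|f\|_p^2$ by Hölder's inequality.

Bochner's formula, summed over the real and imaginary parts of $X$, reads
$$\operatorname{div}\big(\nabla_XX-\langle D,X\rangle\big)=\mathcal T+n|b|^2-|D|^2,\qquad \mathcal T=|a_t|^2+2\langle\nabla_Sa,b_t\rangle+|\nabla_Sb|^2.$$
With the same convention, $\nabla_XX=\rho\eta+\gamma\rho(-y,z)$. Multiplying by $\rho^k$ and integrating gives
$$|D|^2+k\langle D,X\cdot\eta/\rho\rangle\equiv\mathcal T+n|b|^2+k|\eta|^2-k\gamma Y.$$
The left side is at most $\frac p2|D|^2+\frac k2|\eta|^2$. Thus
$$p|D|^2\succeq2\mathcal T+2n|b|^2+k|\eta|^2-2k\gamma Y.\tag{4.3}$$

**The case $0<p\beta\le\gamma$.** We have $\mathcal T=|\nabla X|^2-\gamma^2|b|^2\ge|\eta|^2-\gamma^2|b|^2$. By (4.3),
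$$|D|^2\succeq|\eta|^2-\frac{2\gamma}p(\gamma|b|^2+kY).$$
Put $\sigma=(p-1)\beta/\gamma<1$ and use $|D|^2\ge\sigma|D|^2$ in (4.2). This gives
$$Q\succeq\sigma|\eta|^2+\frac{2\beta}p(\gamma|b|^2+kY)-\beta^2|b|^2\ge\beta\Big(\frac{2\gamma}p-\frac{k^2\gamma}{p^2(p-1)}-\beta\Big)|b|^2.$$
The last expression is nonnegative, since $k^2\le p(p-1)$.

**The case (1.3).** By (4.1),
$$\mathcal T-k\gamma Y\equiv|X_t|^2+|b_t|^2+|\nabla_Sb|^2+k\gamma z\cdot\eta'.$$
Let $Z$ and $B$ be the components of $X_t$ and $(0,b)$ orthogonal to $X$ for $\langle\cdot,\cdot\rangle$. Then $|X_t|^2=\eta_0^2+|Z|^2$ and $|B|^2=|b|^2-y^2$. Also
$$\rho(\eta'+\gamma z)=\langle a,b_t\rangle+\langle b,\nabla_Sb\rangle,$$
so $|\eta'+\gamma z|^2\le|b_t|^2+|\nabla_Sb|^2$. Substituting in (4.3) gives
$$|D|^2\succeq|\eta|^2+2\gamma z\cdot\eta'+\frac2p\big(|Z|^2+\gamma^2|z|^2+n|b|^2\big).$$
The second identity in (4.1) says that $py\eta_0+2\langle B,Z\rangle\equiv0$. Apply it to half of the term $2k\beta y\eta_0$ in (4.2). We obtain
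$$\begin{aligned}Q\succeq{}&\Big[\eta_0^2+k\beta y\eta_0+\frac2p\big(|Z|^2-k\beta\langle B,Z\rangle\big)\Big]\\&+\Big[|\eta'|^2+2(\gamma-k\beta)z\cdot\eta'+\frac2p\gamma^2|z|^2\Big]+\Big(2\beta\gamma-\beta^2+\frac{2n}p\Big)|b|^2.\end{aligned}$$
The first bracket is at least $-\frac{k^2\beta^2}4(y^2+\frac2p|B|^2)\ge-\frac{k^2\beta^2}4|b|^2$. The second is at least $-[(\gamma-k\beta)^2-\frac2p\gamma^2]_+|b|^2$. So (1.3) implies $Q\succeq0$. ∎

## 5. Dimensions six and seven

For $\alpha=0$ and $p\le2$, Theorem 2(a) gives (1.2) when $d\ge4p$. We now prove (1.2) for $d\in\{6,7\}$ and $d/4<p<2$, using duality and the spectral gap of the sphere.

Put
$$q=\frac p{p-1},\qquad k=q-2\in(0,1),\qquad s=p-1=\frac1{k+1},\qquad\tau=s^{1/k}.$$
Then $q\beta=d$ and $s\gamma/\beta=1-2p/d$. Also $\tau\le1/2$, because $2^k\le1+k$.

**Step 1: duality.** It suffices to treat real $v$. Indeed, apply the real inequality to $\operatorname{Re}(e^{i\vartheta}v)$, average over $\vartheta$, and use the concavity of $u\mapsto u^{p/2}$.

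Let $F$ be a real, smooth, compactly supported vector field on the cylinder, and let $X^*$ be the formal adjoint of $v\mapsto X[v]$. Since $\beta\gamma>0$, the equation $L^*w=X^*F$ has a smooth solution that decays exponentially with its derivatives. For $X=(a,b)=X[v]$ it satisfies
$$\int F\cdot X=\int\big(\beta wa-X\cdot\nabla w\big),\tag{5.1}$$
and the right side equals $\int wLv$. So it is enough to prove $\beta\|w\|_q\le\|F\|_q$.

By approximation, (5.1) holds for all $v$ that decay exponentially in $C^1$. In particular it holds for $X=(g(t),0)$ with $g$ continuous and exponentially decaying, as one sees by solving $v'-\gamma v=g$.

**Step 2: a test field.** Let $\phi=|w|^kw$, $h=|w|^{k/2}w$ and $h_0(t)=\int_Sh$. Define $w_0(t)$ by $|w_0|^{k/2}w_0=h_0$. Set
$$\theta=1-\frac s2,\qquad \xi=\frac{\theta}{1-2p/d},\qquad m=\theta\phi+\frac s2|w_0|^kw_0,\qquad\Omega=\max(|w|^k,s|w_0|^k).$$
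For $d=6$ we have $\xi=3/2$. For $d=7$ we have $7/6\le\xi\le5/4$.

We use (5.1) with
$$X=X[-\xi s\phi/\beta]+\big(\tfrac s2|w_0|^kw_0,\,0\big)=(m,0)-\frac\xi\beta|w|^k\nabla w.$$
Young's inequality gives
$$\frac2\beta F\cdot X\le\frac2q\Big|\frac F\beta\Big|^q+\frac kq\Omega^{q/k}+\frac{|X|^2}\Omega.$$
Where $\Omega=0$ we have $X=0$, and quotients by $\Omega$ are read as zero. Using $\Omega\ge|w|^k$ and $\int\phi w_t=0$, we find
$$\frac2q\int\Big(\Big|\frac F\beta\Big|^q-|w|^q\Big)\ge\int\Big(\frac{4\kappa}{d^2}|\nabla h|^2-B+\frac2\beta H_1w_t\Big),\tag{5.2}$$
where $\kappa=\xi(2-\xi)$ and
$$B=\frac{m^2}\Omega-2mw+\frac kq\Omega^{q/k}+\frac2q|w|^q,\qquad H_1=m\Big(\frac{\xi|w|^k}\Omega-1\Big)-(\xi-1)\phi.$$
Both $B$ and $H_1$ are continuous homogeneous functions of $(w,w_0)$. The first is even and the second is odd.

**Step 3: $B\le\frac9{32}(h-h_0)^2$.** We may assume $w_0=1$.

If $|w|\ge\tau$, then $B=s^2(\phi-1)^2/(4|w|^k)$. Moreover,
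$$s|\phi-1|=\Big|\int_1^w|u|^kdu\Big|\le\frac2q\max(1,|w|)^{k/2}|h-1|.$$
Hence $B\le\frac{q-1}{q^2}(h-1)^2\le\frac14(h-1)^2$.

If $|w|\le\tau$, then $\Omega=s$, $\phi^2\le sh^2$ and $\Omega^{q/k}=s\tau^2\le s/4$. Expanding $B$ gives
$$B\le\frac14-\frac{1-s}{4(1+s)}+\theta\phi-sw+\Big(\frac{s^2}4-\frac{1-s}{1+s}\Big)h^2.$$

For $w=-u\le0$, the function $su-u^{k+1}$ is largest at $u=\tau^2$. So $\theta\phi-sw\le\frac{s(1-s)}4+\frac12|h|$, and
$$B\le\frac14(1+|h|)^2+\frac{(1-s)(2s-1)}8\le\frac14(h-1)^2+\frac1{64}.$$
This suffices, since $(h-1)^2\ge1$.

For $0\le w\le\tau$ we have $\phi\le\sqrt s\,h\le sw$, so $\theta\phi-sw\le-\frac12s^{3/2}h$. We also have $1-s^{3/2}\le\frac32(1-s)$ and $\frac{1+s}4+\frac1{1+s}\ge1$. Therefore
$$\frac14(1-h)^2-B\ge(1-s)\Big(\frac18-\frac34h+h^2\Big)\ge-\frac1{128}.$$
This suffices, since $(1-h)^2\ge1/4$.

**Step 4: the term $H_1w_t$.** Let $H(w,w_0)=\int_{w_0}^wH_1(u,w_0)\,du$. Since $H_1(w_0,w_0)=0$, differentiation gives
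$$\partial_{w_0}H(w,1)=\frac{\xi-1}2(w-1)+\xi\int_w^1g(u)\,du,$$
$$g(u)=\Big(\frac{1-|u|^k}2+\frac{k\theta}s|u|^{2k}u\Big)\mathbf 1_{|u|<\tau}.$$
For $|u|<\tau$, the second term of $g$ has modulus at most $\frac k2|u|^k$. Hence $0\le g\le1/2$.

As $g$ is supported in $[-\frac12,\frac12]$, we get $0\le\int_w^1g\le\frac13(1-w)_+$. Since $1\le\xi\le3/2$, it follows that
$$|\partial_{w_0}H(w,1)|\le\frac{3-\xi}6|w-1|.$$
Also $|w-1|\le\frac54|h-1|$. This is clear unless $-1<w<0$, and in that case $|w|\le\frac14+w^2\le\frac14+|h|$.

Now regard $H$ as a function of $(w,h_0)$. By homogeneity,
$$|\partial_{h_0}H|\le\frac{3-\xi}{3q}|w_0|^{k/2}|w-w_0|\le\frac{2e}q|h-h_0|,\qquad e:=\frac{5(3-\xi)}{24}.$$
The first bound shows that $H$ is $C^1$ across $h_0=0$ as well. Integrating $\partial_tH$ over the cylinder therefore gives
$$\frac2\beta\int H_1w_t\ge-\frac{4e}d\int|h-h_0||h_0'|\ge-\int\Big(\frac{4\kappa}{d^2}|h_0'|^2+\frac{e^2}\kappa(h-h_0)^2\Big).$$

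**Step 5: conclusion.** Jensen's and Poincaré's inequalities give
$$\int_S|\nabla h|^2\ge|h_0'|^2+(d-1)\int_S(h-h_0)^2.$$
So the right side of (5.2) is at least
$$\Big(\frac{4\kappa(d-1)}{d^2}-\frac9{32}-\frac{e^2}\kappa\Big)\int(h-h_0)^2.$$
For $d=6$, we have $\kappa=3/4$ and $e=5/16$, and the coefficient is $\frac5{12}-\frac9{32}-\frac{25}{192}=\frac1{192}$.

For $d=7$, we have $\kappa\ge15/16$ and $e\le55/144$, and the coefficient exceeds $0.459-0.282-0.156>0$. Thus $\beta\|w\|_q\le\|F\|_q$ in both cases. ∎

## 6. Proof of Theorem 3

Fefferman and Shapiro [FS] showed that the unit sphere of the space of $L^p$ multipliers has a flat face: small perturbations of the mean-value operator can remain contractions. We prove a related statement on the cylinder and combine it with complex interpolation.

### 6.1. A contraction lemma

Let $\Sigma$ be a probability space and let $H_0,H_1,H_2$ be Hilbert spaces. For $i=1,2$, let $J_i:H_0\to L^2(\Sigma;H_i)$ be linear, with $|(J_ih)(\omega)|=|h|$ for all $\omega$. Norms $\|\cdot\|_r$ are taken over $\mathbb R\times\Sigma$.

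Call an operator *regular* if it is bounded for $\|\cdot\|_4$ and is of one of two types:

* an $L^2$-bounded operator acting in $\omega$ alone;
* a convolution in $t$ whose operator-valued kernel satisfies $\int(1+|t|)\|\mathsf k(t)\|_{L^2\to L^2}\,dt<\infty$.

For real $\ell_\pm\ne0$, let $P_\pm=\ell_\pm(\partial_t+\ell_\pm)^{-1}$. These are convolutions with exponential probability densities. Let $K=\pi_+P_++\pi_-P_-$, where $\pi_+>0$, $\pi_-\ge0$ and $\pi_++\pi_-=1$.

**Lemma 5.** *Let $R=R_0+(P_+-P_-)R_1$, where $R_0,R_1$ are regular operators from $H_1$-valued to $H_2$-valued functions. Suppose that $R_1$ acts in $\omega$ alone and*
$$R_0J_1=0,\qquad J_2^*R_0=0,\qquad J_2^*R_1J_1=0.$$
*Then there is $\epsilon>0$ such that $J_2KJ_1^*+zR$ is a contraction on $L^4$ for all complex $|z|\le\epsilon$. The number $\epsilon$ depends only on upper bounds for $|\ell_\pm|$, $1/|\ell_\pm|$, $1/\pi_+$ and the regularity bounds of $R_0,R_1$.*

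*Proof.* In a Hilbert space with real inner product $\langle\cdot,\cdot\rangle$,
$$|x+y|^4-|x|^4-4|x|^2\langle x,y\rangle=2|x|^2|y|^2+(2\langle x,y\rangle+|y|^2)^2\asymp|x|^2|y|^2+|y|^4.\tag{6.1}$$
Given $F\in L^4$, put
$$g=P_+J_1^*F,\qquad G=KJ_1^*F,\qquad E=F-J_1g,\qquad N(h)=\big\||g||h|\big\|_2+\|h\|_4^2.$$
Since $J_1^*E=g'/\ell_+$, we have $\int|g|^2\langle J_1g,E\rangle=0$. So (6.1) gives $\|F\|_4^4-\|g\|_4^4\ge c_0N(E)^2$ with an absolute constant $c_0>0$. By convexity,
$$\|G\|_4^4\le\pi_+\|g\|_4^4+\pi_-\|F\|_4^4\le\|F\|_4^4-c_0\pi_+N(E)^2.$$

Call $h$ *small* if $N(h)\le CN(E)$, with $C$ depending only on the quantities listed in the lemma. Thus $E$ and $g'$ are small.

Regular operators preserve smallness. This is clear for operators in $\omega$ alone. For a convolution, use $|g(t)|\le|g(t-u)|+|g(t)-g(t-u)|$ to obtain
$$\big\||g||\mathsf k*h|\big\|_2\le\int\|\mathsf k(u)\|\Big(\big\||g||h|\big\|_2+|u|\,\|g'\|_4\|h\|_4\Big)du.$$

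With $\nu=1/\ell_--1/\ell_+$, we have $P_+-P_-=\nu\,\partial_tP_+P_-$. Hence the following functions are small:
$$G-g=-\pi_-\nu P_-g',\qquad G'=g'-\pi_-\nu\ell_-(1-P_-)g',$$
$$RF=RE+\nu R_1J_1P_+P_-g',\qquad\zeta:=\nu P_+P_-J_2^*R_1E.$$
Moreover $J_2^*RF=\zeta'$. Since $G-g$ is small, every small $h$ satisfies $\||G||h|\|_2\le CN(E)$. Integration by parts gives
$$\Big|\int|G|^2\langle J_2G,zRF\rangle\Big|\le3|z|\int|G|^2|G'||\zeta|\le C|z|N(E)^2.$$
By (6.1), for $|z|\le1$,
$$\|J_2G+zRF\|_4^4\le\|G\|_4^4+C|z|N(E)^2.$$
This is at most $\|F\|_4^4$ when $|z|\le c_0\pi_+/C$. ∎

### 6.2. The solution operator

For an eigenvalue $\lambda$, define $j\ge0$ by $j(j+n)=\lambda$. Put
$$\ell_+=\beta+j,\qquad\ell_-=-\gamma-j,\qquad\theta_+=\frac{n+j}{n+2j},\qquad\theta_-=\frac j{n+2j}.$$
For $\varphi$ in the eigenspace, put
$$e_+\varphi=\big(\sqrt{\theta_+}\,\varphi,\,-\sqrt{\theta_-/\lambda}\,\mathsf D\varphi\big),\qquad e_-\varphi=\big(\sqrt{\theta_-}\,\varphi,\,\sqrt{\theta_+/\lambda}\,\mathsf D\varphi\big).$$
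For $\lambda=0$, take $\theta_+=1$ and $e_+\varphi=(\varphi,0)$, and omit the minus terms. All these maps are isometries. Their ranges are mutually orthogonal, also for different $\lambda$.

On the eigenspace, $L=(\partial_t+\ell_+)(\partial_t+\ell_-)$. Direct computation gives
$$X[v]=\sum_\pm\sqrt{\theta_\pm}\,e_\pm(\partial_t+\ell_\mp)v,\qquad c(\lambda)^{-2}=\frac{\theta_+}{\ell_+^2}+\frac{\theta_-}{\ell_-^2}.\tag{6.2}$$
The poles show that the functions $c(\lambda)^{-2}$ are distinct rational functions of $\gamma$. This justifies the remark after Theorem 3.

Assume $\min c(\lambda)>0$. Then $X=Tf$, where
$$T=\bigoplus_\lambda T_\lambda,\qquad T_\lambda=\sum_\pm\sqrt{\theta_\pm}\,e_\pm(\partial_t+\ell_\pm)^{-1}.$$
By Plancherel's theorem, $\|T_\lambda\|_{2\to2}=1/c(\lambda)$. The kernel of $T$ satisfies $\|\mathsf k(t)\|_{L^2\to L^2}\le e^{-\ell|t|}$, where $\ell=\inf|\ell_\pm|>0$.

Let $H_0$ be the eigenspace of $\lambda_*$. We distinguish the two parts of the theorem.

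*For part (a)*, let $\Sigma$ be a point, $H_1=L^2(S)$ and $H_2=L^2(S)^2$. Young's convolution inequality shows that $T$ and $T^*$ are regular.

*For part (b)*, let $\Sigma=S$ and $H_1=\mathbb C$, and let $H_2$ be the finite-dimensional space in which $X$ takes its values, with tangent vectors regarded as elements of $\mathbb C^d$. Again $T$ and $T^*$ are regular, as we now check.

For $|t|\ge1$, the eigenfunction expansion gives $|\mathsf k(t,\omega,\omega')|\le Ce^{-\ell|t|}$. Indeed, $|\ell_\pm|=j+O(1)$, while the spectral projection kernels and their gradients grow polynomially in $j$.

For fixed $\omega'$, the kernel is $X[\mathcal G]$ for a distribution $\mathcal G$ with $L\mathcal G=\delta_{(0,\omega')}$. The operator $L$ is elliptic with smooth coefficients. The standard local bound for fundamental solutions gives
$$|\mathsf k(t,\omega,\omega')|\le C(|t|+|\omega-\omega'|)^{1-d}\qquad(|t|\le1),$$
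uniformly in $\omega'$ by rotation invariance. Schur's test now gives boundedness on every $L^r$.

In both cases, a small change from $\gamma_0$ to $\gamma$ multiplies the kernel by $e^{(\gamma-\gamma_0)t}$. So all these bounds are locally uniform in $\gamma$.

### 6.3. Interpolation

For the moment, treat $\gamma$ as a parameter independent of $p$, close to $\gamma_0=(d-\alpha-4)/2$, with $\beta=n-\gamma$. Put $U=c(\lambda_*)T$. From now on $\ell_\pm,\theta_\pm,e_\pm$ belong to $\lambda_*$.

Let $J_1$ be the inclusion of $H_0$, and set
$$s_\pm=c(\lambda_*)\sqrt{\theta_\pm}/\ell_\pm,\qquad\pi_\pm=s_\pm^2,$$
$$J_2=s_+e_++s_-e_-,\qquad J_3=s_-e_+-s_+e_-.$$
If $\lambda_*=0$, take $s_-=0$, $e_-=0$ and $P_-=P_+$. By (6.2), $\pi_++\pi_-=1$.

The maps $J_1,J_2$ satisfy the pointwise condition of §6.1. In part (b) this holds because the eigenfunction is constant, or is $e^{im\omega}$ with $m\in\mathbb Z$ when $d=2$.

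On $H_0$ we have $U=s_+e_+P_++s_-e_-P_-$. Hence $U=J_2KJ_1^*+R$, where
$$R=R_0+(P_+-P_-)R_1,\qquad R_0=U(1-J_1J_1^*),\qquad R_1=s_+s_-J_3J_1^*.$$
Define $U_z=J_2KJ_1^*+zR$, so that $U_1=U$.

*Bounds on $L^4$ and $L^{4/3}$.* By the orthogonality of the ranges, Lemma 5 applies to $U_z$. It also applies to $U_z^*$, with $J_1,J_2$ interchanged and $\ell_\pm$ replaced by $-\ell_\pm$. So, for some $\epsilon\in(0,1)$, the operator $U_z$ is a contraction on $L^4$ and on $L^{4/3}$ when $|z|\le\epsilon$.

*Bound on $L^2$.* The Fourier symbols satisfy $|\hat P_\pm|^2+|1-\hat P_\pm|^2=1$. They also satisfy
$$|\hat K|^2+\pi_+\pi_-|\hat P_+-\hat P_-|^2=\sum_\pm\pi_\pm|\hat P_\pm|^2,\qquad\pi_+\pi_-|\hat P_+-\hat P_-|^2\le\sum_\pm\pi_\pm|1-\hat P_\pm|^2.$$
Adding gives $|\hat K|^2+2\pi_+\pi_-|\hat P_+-\hat P_-|^2\le1$. The ranges of $J_2$, $J_3$ and $R_0$ are orthogonal. So $U_z$ is a contraction on $L^2$ for
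$$|z|\le\varrho:=\min\Big(\sqrt2,\ \min_{\lambda\ne\lambda_*}\frac{c(\lambda)}{c(\lambda_*)}\Big).$$
Here $\varrho>1$, because the minimizer is unique and $c(\lambda)\to\infty$. By continuity and §6.2, we may use the same $\epsilon>0$ and $\varrho>1$ for all $\gamma$ near $\gamma_0$.

Apply Stein's interpolation theorem [St] to the bounded analytic family $U_{\varrho^{1-\zeta}\epsilon^\zeta}$, $0\le\operatorname{Re}\zeta\le1$. It consists of $L^2$ contractions on the left boundary line, and of $L^4$ and $L^{4/3}$ contractions on the right one. It equals $U$ at
$$\zeta=\vartheta:=\frac{\log\varrho}{\log(\varrho/\epsilon)}\in(0,1).$$
Thus $\|U\|_{p\to p}\le1$ for $1/p=1/2\pm\vartheta/4$. By the Riesz–Thorin theorem, the same holds for all exponents in between.

This interval does not depend on $\gamma$ near $\gamma_0$. For $p$ near $2$ we may therefore take $\gamma=(d-\alpha)/p-2$, and we obtain $c(\lambda_*)\|X\|\le\|f\|$. ∎

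## 7. Proof of Theorem 1

Here $\beta=d(p-1)/p$ and $\gamma=d/p-2$. Sharpness follows from (2.1).

**Case 1** follows from Theorem 2(a) and Section 5, together with (1.1) at $p=2$.

**Case 2.** Put $k=p-2$. In all three ranges, $k\le k\beta/\gamma\le3/2$. So
$$(1-k\beta/\gamma)^2\le\max(1-k,\tfrac14)\le\tfrac2p,$$
and the positive part in (1.3) vanishes. After division by $\beta$, condition (1.3) becomes
$$\frac d{2+k}\Big[2-(1+k)\Big(1+\frac{k^2}4\Big)\Big]+\frac{2(d-2)}{(1+k)d}\ge4.$$
For $0\le k\le3/4$, the left side increases with $d$ and decreases with $k$. It exceeds $4.1$ at $(d,k)=(8,\frac15)$, $(18,\frac12)$ and $(2100,\frac34)$.

**Case 3.** For $p=2$ and $\lambda\ge d-1$,
$$c(\lambda)^2-\beta^2=\frac{\lambda(\lambda+d^2/4-2d)}{\lambda+\gamma^2}.$$
This is positive when $d\ge5$. So Theorem 3(b) applies with $\lambda_*=0$.

**Failure for $p\ge3$.** We have $\beta-2\gamma\ge4$ and $\beta\ge2d/3$. Hence $\beta^2-2\beta\gamma>d-1$, and Proposition 4 applies.

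**Failure for real-valued functions.** Fix $p\ge5$. In (2.1) take $\varphi_0=0$ and $\varphi=\cos(\kappa\omega_1)$, with $\kappa^2=\beta\gamma$. Then
$$(\Lambda+\beta\gamma)\varphi=\kappa^2(2-\omega_1^2)\cos(\kappa\omega_1)-(d-1)\kappa\omega_1\sin(\kappa\omega_1),$$
$$|\nabla_S\varphi|^2=\kappa^2(1-\omega_1^2)\sin^2(\kappa\omega_1).$$
As $d\to\infty$, we have $\kappa\asymp d$ and $\beta/\gamma\to p-1$. The density of $\sqrt d\,\omega_1$ converges in $L^1$ to the Gaussian density. So $\omega_1\to0$ in probability, and $\kappa\omega_1$ becomes equidistributed modulo $2\pi$. The quotient in (2.1), divided by $\beta$, therefore tends to
$$\frac{2\|\cos\|_{L^p(0,2\pi)}}{\|(\cos^2+(p-1)\sin^2)^{1/2}\|_{L^p(0,2\pi)}}<\frac2{\sqrt{p-1}}\le1.$$
This completes the proof. ∎

**What remains open.** These results do not determine $C_p$ for all parameters. In particular, they do not decide (1.2) for $d=5$ and $5/4<p\le2-\varepsilon_5$, or for $11/4<p<3$ in high dimensions. They also do not give the best constant for the Laplacian when the radial value fails.

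## References

* [B] W. Beckner, *Weighted inequalities and Stein–Weiss potentials*, Forum Math. 20 (2008).
* [BC] E. Berchio, P. Caldiroli, *Weighted Hardy–Rellich inequalities via the Emden–Fowler transform*, arXiv:2504.09306.
* [CCF] B. Cassano, L. Cossetti, L. Fanelli, *Improved Hardy–Rellich inequalities*, arXiv:2106.09804.
* [CF] C. Cazacu, I. Fidel, *Weighted Hardy–Rellich type inequalities: improved best constants and symmetry breaking*, arXiv:2406.15792.
* [D] S. Das, *Critical resonance and the radial branch in Maz'ya's weighted Hessian–gradient inequality*, arXiv:2611.09009.
* [DH] E. B. Davies, A. M. Hinz, *Explicit constants for Rellich inequalities in $L_p(\Omega)$*, Math. Z. 227 (1998).
* [EHL] P. Exner, E. M. Harrell, M. Loss, *Optimal eigenvalues for some Laplacians and Schrödinger operators depending on curvature*, Oper. Theory Adv. Appl. 108 (1999).
* [FS] C. Fefferman, H. S. Shapiro, *A planar face on the unit sphere of the multiplier space $M_p$, $1<p<\infty$*, Proc. Amer. Math. Soc. 36 (1972), 435–439.
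* [GM] N. Ghoussoub, A. Moradifam, *Bessel pairs and optimal Hardy and Hardy–Rellich inequalities*, Math. Ann. 349 (2011).
* [GPS] F. Gesztesy, M. M. H. Pang, J. Stanfill, *Logarithmic refinements of a power weighted Hardy–Rellich-type inequality*, arXiv:2407.05212.
* [MSS] G. Metafune, M. Sobajima, C. Spina, *Weighted Calderón–Zygmund and Rellich inequalities in $L^p$*, arXiv:1309.1302.
* [Mu] R. Musina, *Weighted Sobolev spaces of radially symmetric functions*, arXiv:1206.6957.
* [St] E. M. Stein, *Interpolation of linear operators*, Trans. Amer. Math. Soc. 83 (1956).
* [TZ] A. Tertikas, N. B. Zographopoulos, *Best constants in the Hardy–Rellich inequalities and related improvements*, Adv. Math. 209 (2007).
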